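\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Self-consistent soliton lattices and their stability against layer disorder in focusing Kerr multilayers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite stack of uniformly coupled Kerr layers is treated without the mean-field approximation. For every width and spacing, we construct exact solutions in which each layer is launched with one exponentially localized pulse, and the total intensity is a stationary periodic train of $\sech^2$ peaks, up to an additive constant. These lattices are labelled by conformal maps, and we prove that all of them are nonlinearly stable. If every pulse is altered independently by an amount of size $\eps$, the intensity stays within $C\eps$ of a slowly modulated copy of the lattice, at all points and for all times. The disorder need not be periodic or decay along the lattice. The proof rests on the causality of the resolvent of a Lax operator, which small disorder cannot destroy.
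\end{abstract}

\pacs{42.65.Tg, 42.65.Sf, 02.30.Ik}

\maketitle

Light can cross the stop band of a layered dielectric whose refractive index depends on the intensity~\cite{chen}. Dikand\'e and Kofan\'e~\cite{dk} modelled a stack of such layers by coupled nonlinear Schr\"odinger equations. They froze one isolated soliton in each layer, summed the intensities into a Lam\'e potential, and found $dn$, $cn$ and $sn$ waves as states of the resulting linear problem. The frozen solitons do not solve the coupled equations, and the stability of the lattice was not examined. Self-consistent Lam\'e potentials are known for finitely many components~\cite{hioe,dmkm}, in the Peierls--Fr\"ohlich problem~\cite{belokolos}, and as optimizers of a periodic Lieb--Thirring inequality~\cite{fgl}. The localized stationary states of finitely many layers have recently been classified~\cite{cglw}.

Less is known about the dynamics near periodic states. In one focusing layer the elliptic waves are modulationally unstable~\cite{ds}, and stability holds only against perturbations of suitable prescribed periods~\cite{gh,du}. Incoherence can stabilize a uniform beam~\cite{alber,soljacic}, and the evolution of infinitely many components has been studied near homogeneous states~\cite{ls} and on a ring~\cite{ring}. On the whole line, the closest result known to us is that of Bukieda and de~Rijk~\cite{bdr}, who proved nonlinear stability of Korteweg--de~Vries cnoidal waves under localized perturbations.

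Here we turn the lattice of Ref.~\cite{dk} into an exact solution, and prove that it is stable against perturbations that are neither localized nor periodic. Each layer may be disturbed independently, so the disturbance generally has infinite power. Our estimate is uniform in space and time and linear in the size of the disturbance. We know of no earlier result of this kind for a nonconstant periodic wave of a conservative equation. The construction adapts the self-consistency calculation of Refs.~\cite{belokolos,dmkm}. The stability theorem is the new result.

We scale the Kerr coefficient to $2$, so that an isolated layer carries the soliton $\kappa\sech(\kappa x)e^{i\kappa^2t}$. With uniform coupling the stack obeys
\begin{equation}
i\pa_t\phi_n+\pa^2\phi_n+2\rho\,\phi_n=0,\qquad \rho=\sum_{m\in\mathbb Z}|\phi_m|^2, \label{nls}
\end{equation}
where $\pa=\pa_x$. This is the Manakov system~\cite{manakov} with infinitely many components. The intensity $\rho$ is the diagonal of the coherence function
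\begin{equation}
\gamma(x,y,t)=\sum_n\phi_n(x,t)\overline{\phi_n(y,t)}.
\end{equation}
Equation~(\ref{nls}) has no nonzero solution $e^{i\nu t}f(x-nL)$ with $f$ exponentially localized, because $\rho$ would be periodic and a periodic Schr\"odinger operator has no eigenvalues~\cite{rs}. We therefore ask that $\gamma$ be stationary, and let the individual pulses evolve.

Fix a spacing $L>0$ and an inverse width $\kappa>0$, and put $\omega=i\pi/2\kappa$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions with periods $L$ and $2\omega$, invariants $g_2,g_3$, and roots $e_1>e_2>e_3$. The real function $v_*(x)=\wp(x+\omega)$ oscillates between $e_3$ and $e_2$. Up to a constant and a sign, it is the pulse train of Ref.~\cite{dk}:
\begin{align}
\frac{\kappa^2}{3}-v_*(x)={}&\kappa^2\sum_n\sech^2\kappa(x-nL)\nonumber\\
&+\kappa^2\sum_{n\ne0}\csch^2(\kappa nL). \label{train}
\end{align}
We recall the classical theory of the Lam\'e operator $H_*=-\pa^2+2v_*$~\cite{ww,rs}. Hermite's functions
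\[
\psi_u(x)=\frac{\sigma(x+\omega-u)}{\sigma(x+\omega)}\,e^{x\zeta(u)}
\]
satisfy $H_*\psi_u=-\wp(u)\psi_u$ and
\begin{equation}
m_u:=\frac{\psi_u'}{\psi_u}=-\frac{\wp'(u)+v_*'}{2(\wp(u)-v_*)}. \label{mu}
\end{equation}
The product $\Pi_u(x,y)=\psi_u(x)\psi_{-u}(y)/\sigma(u)^2$ is doubly periodic in $u$ and analytic away from the periods, and
\begin{equation}
\Pi_u(x,x)=\wp(u)-v_*(x). \label{diag}
\end{equation}
Let $Z$ be the cylinder $0\le\re u\le L/2$, taken modulo $2\omega$. In its interior $\psi_u$ decays exponentially as $x\to-\infty$, and the Green function of $H_*$ is $-\Pi_u(x,y)/\wp'(u)$ for $x\le y$. On its boundary the $\psi_u$ are the Bloch waves. The circle $\re u=L/2$ gives the lower band $[-e_1,-e_2]$, and the circle $\re u=0$ gives the upper band $[-e_3,\infty)$. By Stone's formula, the operator that multiplies each Bloch wave $\psi_u$ by $F(u)$ has the kernel
\begin{equation}
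\frac1{2\pi i}\oint_{\pa Z}F(u)\,\Pi_u(x,y)\,du, \label{bloch}
\end{equation}
with $\pa Z$ positively oriented.

Our lattices are labelled by the following functions. We call $\Lambda$ \emph{admissible} if it is meromorphic and one-to-one on a cylinder $|\re u|<L/2+2\delta$ modulo $2\omega$, for some $0<\delta<L/4$, is odd, is real for real $u$, and satisfies
\[
\Lambda(u)=u^{-1}+cu+O(u^3)
\]
for some constant $c$. Such a map sends the circle $\re u=0$ onto the imaginary axis together with $\infty$. Being one-to-one, it sends $\re u>0$ into the right half-plane. Hence
\[
M(\vartheta)=2\re\Lambda(L/2+i\vartheta)
\]
is positive, even and analytic. The curve $\Lambda(L/2+i\vartheta)$ encloses a domain $\Omega$, which we call the hole. For every $L$ and $\kappa$ an admissible example is
\begin{equation}
\Lambda=\kappa\coth\kappa u,\qquad
M=\frac{2\kappa\sinh\kappa L}{\cosh\kappa L-\cos2\kappa\vartheta}. \label{example}
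\end{equation}
Its hole is a disc and $c=\kappa^2/3$. As $\kappa L\to\infty$, its $M$ tends to the power $2\kappa$ of one soliton. More generally, take any analytic Jordan domain with closure in the open right half-plane, symmetric about the real axis. Conformal mapping of doubly connected domains and Schwarz reflection show that it is the hole of an admissible map, for suitable $L$ and $\kappa$.

We fill the lower band with the occupation $M$ and leave the upper band empty:
\begin{gather}
\gamma_*(x,y)=\langle\Pi_{\textstyle\cdot}(x,y)\rangle,\label{gstar}\\
\langle F\rangle:=\frac1{2\pi}\int_{-\pi/2\kappa}^{\pi/2\kappa}M(\vartheta)F(L/2+i\vartheta)\,d\vartheta.\nonumber
\end{gather}
Note that $M=\Lambda(L/2+i\vartheta)-\Lambda(-L/2+i\vartheta)$. So if $F$ is elliptic with no pole on $\re u=L/2$, then $\langle F\rangle$ is the sum of the residues of $\Lambda F$ in the cylinder $|\re u|<L/2$. For $u$ interior to $Z$ this gives
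\begin{equation}
\langle1\rangle=1,\quad\langle\wp\rangle=c,\quad
\Big\langle\frac1{\wp(u)-\wp}\Big\rangle=-\frac{2\Lambda(u)}{\wp'(u)}. \label{res}
\end{equation}
With (\ref{diag}), the first two identities yield the intensity
\begin{equation}
\rho_*(x)=c-v_*(x). \label{rstar}
\end{equation}
For the example (\ref{example}), this is exactly the right side of (\ref{train}).

It remains to distribute this light among the layers. By Kohn's theorem~\cite{kohn}, the Bloch waves $\varphi_q$ of an isolated band of an even potential, normalized on one cell, can be chosen analytic and periodic in the quasimomentum $q$. Both $M$ and the energy $-\wp(L/2+i\vartheta)$ are even, periodic and analytic in $\vartheta$, and the extrema of the energy are nondegenerate. Thus $M$ is analytic in the energy on the closed band, and hence in $q$. Consequently
\[
w_0(x)=\frac L{2\pi}\int_{-\pi/L}^{\pi/L}\sqrt M\,\varphi_q(x)\,dq
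\]
decays exponentially, with all its derivatives. The pulses $w_n(x)=w_0(x-nL)$ satisfy $\sum_nw_n(x)\overline{w_n(y)}=\gamma_*(x,y)$ by Parseval's identity. Since $\gamma_*$ commutes with $H_*$, and $-\pa^2-2\rho_*=H_*-2c$, the fields
\begin{equation}
\phi_n(t)=e^{-it(H_*-2c)}w_n \label{exact}
\end{equation}
solve (\ref{nls}) exactly, with $\gamma=\gamma_*$ at all times. The $dn$ and $cn$ waves of Ref.~\cite{dk} are proportional to $\sum w_n$ and $\sum(-1)^nw_n$. Their $sn$ wave is the edge of the empty band.

We measure disorder layer by layer, in the norms
\[
N_r(\phi)=\sup_n\sum_{i+j\le r}\|(x-nL)^i\pa^j\phi_n\|_{L^2}.
\]
Small independent errors in the position, amplitude, velocity and shape of all the pulses are small in every $N_r$. Our main result is the following.

\medskip
\emph{Theorem. Fix $L$, $\kappa$ and an admissible $\Lambda$. There are $\eps_0,C>0$ with the following property. If
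\[
\eps:=N_{10}(\phi(0)-w)\le\eps_0,
\]
then (\ref{nls}) has a unique global solution with $N_{10}$ locally bounded in time, and there is a real $C^1$ function $a(x,t)$ such that, for all real $x,t$ and $j=0,1,2$,
\begin{gather}
\big|\pa^j\rho(x,t)-\rho_*^{(j)}\big(x-a(x,t)\big)\big|\le C\eps,\label{main1}\\
|\pa_xa(x,t)|+|\pa_ta(x,t)|+|a(x,0)|\le C\eps.\label{main2}
\end{gather}
Moreover, for each $R$ there is a constant $C_R$ such that
\begin{equation}
|\gamma(x,y,t)-\gamma_*(x-a_0,y-a_0)|\le C_R\,\eps \label{main3}
\end{equation}
for all $x_0,t$ and all $x,y\in[x_0-R,x_0+R]$, where $a_0=a(x_0,t)$.}
\medskip

This is stability up to a modulation, in the spirit of Ref.~\cite{jnrz}. The shift is unavoidable: the data $e^{i\eps(x-nL)}w_n$ give $\rho=\rho_*(x-2\eps t)$. The proof has six steps. It shows that two explicit operators, which vanish on the lattice, evolve by unitary conjugation, and that their kernels control the differential equation of $\wp$ at every point.

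The first step sets up the Lax operator. For a kernel $b(x,y)$ write
\[
(b_>f)(x)=\int_{-\infty}^xb(x,y)f(y)\,dy,\qquad b^\circ(x)=b(x,x).
\]
Direct calculation gives the rules
\begin{gather}
\pa\,b_>=b^\circ+(b_x)_>,\qquad b_>\pa=b^\circ-(b_y)_>,\nonumber\\
b_>d_>=(b\star d)_>, \label{rules}
\end{gather}
where $(b\star d)(x,y)=\int_y^xb(x,\xi)d(\xi,y)\,d\xi$. Call an operator \emph{causal} if, for every $x_0$, it preserves the property of vanishing on $(-\infty,x_0)$. Differential operators and the operators $b_>$ are causal.

Define $\Phi:\ell^2\to L^2$ by $\Phi\xi=\sum\xi_n\phi_n$, so that $\gamma=\Phi\Phi^*\ge0$. Sobolev's inequality gives
\[
|\pa^j\phi_n(x)|\le CN_{10}(\phi)(1+|x-nL|)^{-2},\qquad j\le7.
\]
By Schur's test and (\ref{rules}), the maps $\Phi:\ell^2\to H^7$ and $\gamma_>:H^j\to H^j$, $j\le7$, are bounded. They are locally Lipschitz functions of $\phi$ in the norm $N_{10}$. We set
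\begin{equation}
D=\pa+\gamma_>,\qquad\text{so that}\quad D+D^*=\gamma. \label{D}
\end{equation}
This is the constrained KP operator of Refs.~\cite{ckp}, with $\pa^{-1}$ realized as integration from $-\infty$.

Let $H=-\pa^2-2\rho$. Equation~(\ref{nls}) gives $i\gamma_t=[H,\gamma]$. By (\ref{rules}), $[H,\gamma_>]=i(\gamma_t)_>-2\rho'$, while $[H,\pa]=2\rho'$. Therefore $iD_t=[H,D]$. If $U(t)$ is the unitary propagator of $H(t)$, then
\begin{equation}
\Phi(t)=U\Phi(0),\qquad D(t)=UD(0)U^*. \label{lax}
\end{equation}
In particular the operator norms $\|D^j\Phi\|$, $j\le6$, are conserved.

The second step converts these norms into pointwise bounds. Let $\chi_x$ be the indicator of $(-\infty,x)$. Causality of $\gamma_>$ and (\ref{D}) give, for $f\in H^1$,
\begin{align*}
|f(x)|^2&=2\re(\chi_xf,Df)-(\chi_xf,\gamma\chi_xf)\\
&\le2\|f\|\,\|Df\|.
\end{align*}
We claim more generally that
\begin{equation}
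\|f^{(j)}\|_\infty\le C\sum_{k=0}^{j+1}\|D^kf\|,\qquad j\le3, \label{sob}
\end{equation}
where $C$ depends only on the conserved norms $\|D^k\Phi\|$, $k\le j$. To see this, write $\gamma_>f=\sum\phi_nh_n$ with $h(x)=\Phi^*\chi_xf$. Then $\|h(x)\|_{\ell^2}\le\|\Phi\|\,\|f\|$ and $h_n'=\overline{\phi_n}f$. Assume (\ref{sob}) for orders below $j$. Applied to $\Phi\xi$ with $\|\xi\|=1$, it bounds the vectors $(\phi_n^{(i)}(x))_n$, $i<j$, in $\ell^2$. Now differentiate $f'=Df-\sum\phi_nh_n$ a further $j-1$ times, and apply the assumption to $f$ and $Df$. This proves the claim. Taking $f=\Phi\xi$ once more, we see that $\rho$ and its first three derivatives are bounded uniformly in $x$ and $t$.

These bounds give global existence. On bounded time intervals the free propagator is bounded in each $N_r$. Let $H^r_{\rm ul}$ denote the supremum of the $H^r$ norms over unit intervals, and let $r\ge4$. In each term of $\pa^j\rho$, estimate the less differentiated factor in the supremum norm and the other in $L^2$. Together they decay at least as the inverse square of the distance to $nL$, so the sum over $n$ converges and
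\[
\|\rho\|_{H^{r-1}_{\rm ul}}\le CN_{r-1}^2,\qquad\|\rho\|_{H^r_{\rm ul}}\le CN_{r-1}N_r.
\]
Leibniz's rule then yields
\begin{equation}
N_r(\rho\phi)\le CN_{r-1}(\phi)^2N_r(\phi). \label{tame}
\end{equation}
The same estimates show that the nonlinearity is locally Lipschitz in $N_{10}$, so Duhamel's formula has a unique local solution by contraction. Since $\rho$ has three uniformly bounded derivatives, $N_3$ grows at most exponentially. Gronwall's inequality and (\ref{tame}) then bound $N_4,\dots,N_{10}$ in turn on every finite interval, and the solution is global. Also, $N_8(\pa_t\phi)$ is locally bounded, so $\gamma_>(t)$ is continuous in operator norm.

The third step diagonalizes the Lax operator $D_*$ of the lattice. Let $u$ be interior to $Z$ and let $\re\tau=L/2$. The derivative of the Wronskian $\psi_u'\psi_{-\tau}-\psi_u\psi_{-\tau}'$ is $(\wp(u)-\wp(\tau))\psi_u\psi_{-\tau}$. With (\ref{mu}) and (\ref{diag}), this gives
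\begin{align*}
(\Pi_\tau)_>\psi_u&=(\wp(\tau)-v_*)\frac{m_u-m_{-\tau}}{\wp(u)-\wp(\tau)}\,\psi_u\\
&=-\frac{\wp'(u)+\wp'(\tau)}{2(\wp(u)-\wp(\tau))}\,\psi_u-\psi_u'.
\end{align*}
Average over $\tau$ as in (\ref{gstar}). The term containing $\wp'(\tau)$ is odd in $\vartheta$ and drops out, and (\ref{res}) leaves
\begin{equation}
D_*\psi_u=\Lambda(u)\psi_u. \label{eig}
\end{equation}
Because $\gamma_*(x,y)$ decays exponentially in $|x-y|$, this identity extends by continuity to the Bloch waves. Thus $D_*$ is normal, and its spectrum is the union of the imaginary axis and $\pa\Omega$.

Let $\mathcal C$ be the image under $\Lambda$ of the two circles $|\re u|=L/2+\delta$. It consists of one closed curve in $\Omega$ and one in $-\Omega$, which we orient counterclockwise. Let $\mathcal K$ be the compact set that they enclose. It is disjoint from $\Lambda(Z)$ and invariant under $s\mapsto-s$ and $s\mapsto\bar s$. We now prove that
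\begin{equation}
(D(t)-s)^{-1}\ \text{is causal and uniformly bounded} \label{causal}
\end{equation}
for all $s\in\mathcal K$ and all $t$, provided $\eps_0$ is small.

Consider $D_*$ first. Take $f,h\in C_c^\infty$, with the support of $h$ to the left of that of $f$, and put
\[
\Theta(u)=\iint\overline{h(x)}\,\Pi_u(x,y)f(y)\,dx\,dy.
\]
This function is analytic on $Z\setminus\{0\}$. By (\ref{mu}), $m_u=1/u+O(u)$. Since $\re(1/u)\ge0$ on $Z$, it follows that $\Pi_u(x,y)=O(|u|^{-2})$ for $x\le y$ in bounded sets, and so $\Theta=O(|u|^{-2})$. Replacing $f$ by $H_*f$ multiplies $\Theta$ by $-\wp(u)$. Iterating, we find that $\Theta$ vanishes to every order as $u\to0$ in $Z$. By (\ref{bloch}) and Cauchy's theorem,
\[
(h,(D_*-s)^{-1}f)=\frac1{2\pi i}\oint_{\pa Z}\frac{\Theta(u)\,du}{\Lambda(u)-s}=0,
\]
because $\Lambda$ omits the value $s$ on $Z$. Hence the resolvent of $D_*$ is causal.

The difference $D(0)-D_*$ is causal and has norm $O(\eps)$, so a Neumann series proves (\ref{causal}) at $t=0$. By (\ref{lax}) the norm of the resolvent is the same at all times. Since $D(t)-D(t_0)$ is causal and tends to zero in norm as $t\to t_0$, the Neumann series carries causality from $t_0$ to nearby times. The set of times at which (\ref{causal}) holds is therefore open and closed, and is the whole line.

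The fourth step constructs the two small operators. Define $X$ and $Y$ on a neighbourhood of the closure of $\mathbb C\setminus\mathcal K$ by
\[
X(\Lambda(u))=\wp(u),\qquad Y(\Lambda(u))=-\tfrac12\wp'(u).
\]
They are holomorphic because $\Lambda$ is one-to-one. The function $X$ is even, and
\begin{equation}
Y^2=X^3-\tfrac14g_2X-\tfrac14g_3. \label{curve}
\end{equation}
Their polynomial parts at infinity are $p_X=s^2-2c$ and $p_Y=s^3-3cs$. As $\mathcal K$ lies in the resolvent set of $D$, the holomorphic functional calculus for closed operators~\cite{dunford} defines, for $F=X,Y$,
\begin{equation}
F(D)=p_F(D)+\frac1{2\pi i}\oint_{\mathcal C}F(s)(D-s)^{-1}ds. \label{calc}
\end{equation}
This calculus is multiplicative, so $X(D)$ and $Y(D)$ satisfy (\ref{curve}) on $H^6$. The same formula applies to $\widetilde D=-D^*=D-\gamma$. We set
\[
B_F=F(D)-F(\widetilde D).
\]
On the lattice, $\widetilde D_*$ multiplies $\psi_u$ by $-\overline{\Lambda(u)}=\Lambda(-\bar u)$. On $\pa Z$ the point $-\bar u$ is either $u$ or $u-L$. Since $\wp$ and $\wp'$ have period $L$, \emph{both $B_X$ and $B_Y$ vanish on the lattice}. Measuring the distance from periodic operators by a suitable function of the operator is an idea of Damanik, Killip and Simon~\cite{dks}.

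For a general solution we use the identities
\begin{gather*}
D^j-\widetilde D^j=\sum_{k+l=j-1}(-1)^l(D^k\Phi)(D^l\Phi)^*,\\
\frac1{D-s}-\frac1{\widetilde D-s}=\Big(\frac1{D-s}\Phi\Big)\Big(\frac1{D+\bar s}\Phi\Big)^*.
\end{gather*}
They express $B_F$ as a finite sum and a contour integral of products $T_1T_2^*$. Each factor is $\Phi$, $D\Phi$, $D^2\Phi$ or $(D-s)^{-1}\Phi$ with $s\in\mathcal C$, and maps $\ell^2$ into $H^5$. Hence $B_F$ has a kernel with four continuous derivatives in each variable.

For $k,l\le4$, let $B_F^{kl}$ be the bounded operator obtained by replacing every $T_1T_2^*$ with $(D^kT_1)(D^lT_2)^*$. It extends $D^kB_F(D^*)^l$, so it vanishes on the lattice. At $t=0$ the operators $D^j\Phi$, $j\le6$, and the resolvents differ from their lattice values by $O(\eps)$. Thus $\|B_F^{kl}(0)\|\le C\eps$. By (\ref{lax}), $B_F^{kl}(t)=UB_F^{kl}(0)U^*$, and the same bound holds at all times.

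By (\ref{sob}) and the Riesz representation theorem, for each $x$, $t$ and $i\le3$ there are functions $h_k^{x,i}$, uniformly bounded in $L^2$, such that
\[
f^{(i)}(x)=\sum_{k\le4}(h_k^{x,i},D^kf),\qquad f\in H^4.
\]
Applying this to both factors gives
\[
\pa_x^i\pa_y^jB_F(x,y)=\sum_{k,l\le4}(h_k^{x,i},B_F^{kl}h_l^{y,j}).
\]
Therefore, for all $x,y,t$,
\begin{equation}
|\pa_x^i\pa_y^jB_F(x,y,t)|\le C\eps,\qquad i,j\le3. \label{small}
\end{equation}

The fifth step extracts a differential equation for the intensity. We work on smooth functions whose support is bounded on the left, where causal operators compose without questions of convergence. For compactly supported $f$, (\ref{causal}) shows that $(D-s)^{-1}f$ vanishes far to the left, so it solves a Volterra initial value problem. By uniqueness it equals $(G_s)_>f$, where
\begin{equation}
\pa_xG_s=sG_s-\gamma\star G_s,\qquad G_s^\circ=1. \label{volt}
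\end{equation}
Put $v=c-\rho$ and $I=\im\sum\overline{\phi_n}\phi_n'$. Then $\gamma_x^\circ=\rho'/2+iI$ and $\gamma_y^\circ=\rho'/2-iI$. The rules (\ref{rules}) give
\begin{align*}
D^2&=\pa^2+2\rho+(\gamma_x-\gamma_y+\gamma\star\gamma)_>,\\
D^3&=\pa^3+3\rho\pa+\tfrac32\rho'+3iI+(\cdots)_>.
\end{align*}
Inserting these in (\ref{calc}), we obtain
\begin{equation}
X(D)=S+b_>,\qquad Y(D)=P+3iI+d_>, \label{split}
\end{equation}
where $S=\pa^2-2v$, $P=\pa^3-3v\pa-\frac32v'$, the kernel $d$ is continuous, and
\begin{equation}
b=\gamma_x-\gamma_y+\gamma\star\gamma+\frac1{2\pi i}\oint_{\mathcal C}X(s)G_s\,ds. \label{b}
\end{equation}

Now $X(\widetilde D)$ and $Y(\widetilde D)$ are adjoints of causal operators, so their kernels vanish for $x>y$. It follows that
\[
b=B_X,\qquad d=B_Y\qquad\text{for }x\ge y.
\]
This is where causality is used: it makes $b$ and $d$ obey (\ref{small}). Since $X$ is even, $\oint_{\mathcal C}X\,ds=0$, and (\ref{b}) gives $b^\circ=2iI$. Hence
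\begin{equation}
|I|+|I'|+|I''|\le C\eps. \label{current}
\end{equation}

We next use the Burchnall--Chaundy relation~\cite{bc} with its remainder. Define
\[
Q_1=v'^2-4v^3+g_2v+g_3,\qquad Q_2=v''-6v^2+\tfrac12g_2.
\]
For any function $v$, multiplication of the operators gives
\begin{align*}
P^2-S^3={}&(\tfrac12v''-3v^2)\pa^2+(\tfrac12v'''-6vv')\pa\\
&+\tfrac12v''''-\tfrac{15}2vv''-\tfrac{23}4v'^2+8v^3,
\end{align*}
which can be rearranged as
\begin{align}
&P^2-S^3+\tfrac14g_2S+\tfrac14g_3\nonumber\\
&\quad=\tfrac12Q_2\pa^2+\tfrac12Q_2'\pa+\tfrac12Q_2''-\tfrac32vQ_2+\tfrac14Q_1. \label{bcr}
\end{align}
Substitute (\ref{split}) into (\ref{curve}), with $3iI=\frac32b^\circ$. This shows that (\ref{bcr}) equals a sum of operator products, each containing $b_>$, $b^\circ$ or $d_>$. The rules (\ref{rules}) reduce that sum to a differential operator plus a Volterra operator with continuous kernel. Such a decomposition is unique, so the differential part equals (\ref{bcr}).

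To see which terms occur, give weight $1$ to a derivative, $2$ to $v$, $3$ to $b$ and $4$ to $d$, and weight $-1$ to the integration in $(\cdot)_>$. The rules preserve weight. The term $\frac14g_2b_>$ has no differential part, and all other terms have weight $6$. The coefficient of $\pa^2$ is thus a numerical combination of $b_x^\circ$, $b_y^\circ$ and $d^\circ$. The coefficient of order zero is a numerical combination of diagonal values of third derivatives of $b$ and second derivatives of $d$, together with
\[
vb_x^\circ,\quad vb_y^\circ,\quad vd^\circ,\quad v'b^\circ,\quad(b^\circ)^2.
\]
Recall that $v$ and $v'$ are uniformly bounded. By (\ref{small}), the coefficient of $\pa^2$ shows that $Q_2$ and $Q_2''$ are $O(\eps)$. The coefficient of order zero then gives the same bound for $Q_1$. We have proved that, for all $x$ and $t$,
\begin{equation}
|Q_1|+|Q_2|\le C\eps. \label{ode}
\end{equation}

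The sixth step reads off the lattice. In the $(v,v')$ plane, the real curve $Q_1=0$ is nonsingular. It consists of the oval traced by $(v_*,v_*')$ and of an unbounded branch, separated from the oval by the strip $e_2<v<e_1$. The point $(v,v')$ depends continuously on $(x,t)$, stays in a fixed bounded set, and is near the oval at $t=0$. By (\ref{ode}), for small $\eps_0$ it stays within $C\eps$ of the oval forever.

Let $(v_*(\theta),v_*'(\theta))$ be the nearest point of the oval. Near the oval, $\theta$ is a smooth function of $(v,v')$ modulo $L$. It lifts to a $C^1$ function $\theta(x,t)$, which we normalize by $\theta(x,0)=x+O(\eps)$. By (\ref{ode}),
\[
\pa_x(v,v')=(v_*'(\theta),v_*''(\theta))+O(\eps),
\]
so $\theta_x=1+O(\eps)$. The continuity equation $v_t=2I'$ and (\ref{current}) give $\theta_t=O(\eps)$. With $a=x-\theta$, this proves (\ref{main1}) and (\ref{main2}).

For (\ref{main3}), fix $t$ and the window $[x_0-R,x_0+R]$, and put $\gamma^0(x,y)=\gamma_*(x-a_0,y-a_0)$. This kernel satisfies (\ref{volt}) and (\ref{b}) with $b=0$. Let $\eta(\ell)$ be the supremum of $|\gamma-\gamma^0|$ over points of the window with $0\le x-y\le\ell$. By (\ref{main1}) and (\ref{main2}), $\eta(0)\le C_R\eps$. Gronwall's inequality applied to (\ref{volt}) shows that the two kernels $G_s(x,y)$ differ by at most $C_R\eta(x-y)$. The same holds for $\gamma\star\gamma$ and $\gamma^0\star\gamma^0$. Subtracting the two equations (\ref{b}) therefore gives
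\[
|(\pa_x-\pa_y)(\gamma-\gamma^0)|\le C\eps+C_R\eta(x-y).
\]
Integrate from the diagonal along a line on which $x+y$ is constant. We obtain $\eta(\ell)\le C_R\eps+C_R\int_0^\ell\eta$, and so $\eta(2R)\le C_R\eps$ with a larger constant. The case $x<y$ follows by Hermitian symmetry. The proof is complete.

In summary, the Lam\'e potential proposed in Ref.~\cite{dk} is, up to a constant, generated exactly by a stack launched with one pulse per layer, and the pattern survives weak disorder in all layers for all time. By (\ref{main1}) and (\ref{main2}), no intensity peak is ever created or destroyed, and neighbouring peaks remain a distance $L+O(\eps)$ apart. Localized perturbations and perturbations of any period $pL$ are included, with constants independent of $p$. This contrasts with the coherent $dn$ wave, whose intensity has the same shape but which is unstable. The condition that $\Lambda$ be one-to-one plays the part that Penrose's criterion~\cite{penrose} plays for homogeneous states. We have shown that it is sufficient, and do not claim that it is necessary. The theorem controls the intensity and the coherence function, while the individual pulses spread through the lattice as in (\ref{exact}). It does not cover a constant occupation $M$, for which the hole collapses to a slit, or the exponentially decaying coupling simulated in Ref.~\cite{dk}, for which the Lax equation (\ref{lax}) is not available.

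\end{document}
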